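\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\allowdisplaybreaks

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{\textsc{Optimal Auctions under Unawareness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a seller (she) who is unaware of some of the contingencies that determine what her object is worth to $n$ bidders with independent and identically distributed types. Each bidder (he) can raise the awareness of the seller and of his rivals, or keep quiet and bid. Since the seller has no prior over what she is missing, we ask which revenues she can guarantee as a function of the value distribution that emerges when awareness is pooled.

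We characterize all attainable guarantees that scale with the stakes. Each is attained by capping every bidder's probability of winning, giving the bidders who raise awareness a free chance at the object, and selling the rest optimally. Myerson's revenue cannot be guaranteed. The largest fraction of it that can is exactly $(n-1)/(2n-1)$, however many awareness levels there are. If bidders are aware of their own unawareness, and it takes up to $d<n$ of them to account for everything disclosed, the fraction is exactly $(n-d)/(n(d+1))$. With monotone hazard rates and $d\le\sqrt n$, it is $1-(\ln d+\ln\ln n+O(1))/\ln n$.
\end{abstract}

\newpage

\section{Introduction}

A city that sells a parcel of land often understands it less well than the developers who bid for it. One of them may have thought of a use that has occurred to nobody else. If he mentions it, his rivals revise their values and the city revises its reserve price. If he keeps quiet, he may get the land at a price that reflects only the familiar uses. An heir who sells a painting to a group of dealers has the same problem.

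The theory of optimal auctions (Myerson, 1981) starts from a seller who can list the bidders' types and attach probabilities to them. Francetich and Schipper (2025) drop this assumption in a screening problem with one agent and find that he keeps good news to himself. Pram and Schipper (2025) show that, with several agents, suitable transfers pool everybody's awareness and implement efficient outcomes. Francetich and Schipper pose the counterpart for revenue as an open problem. They ask whether an unaware auctioneer can implement optimally, how she should encourage bidders to raise awareness, and whether disclosure should be public or private. They expect the answer to involve monotone hazard rates.

We address these questions for the symmetric independent private values model, in the awareness framework of Pram and Schipper. The seller commits to a procedure. Bidders disclose as much of their awareness as they like, the disclosures are pooled, and an auction takes place. Its rules can depend only on what has been disclosed.

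Our main results, Theorems~\ref{naive} and~\ref{wary}, describe every scale-free revenue guarantee that such a procedure can deliver. All of them are delivered by one family of mechanisms. The seller designates as \emph{finders} a smallest group of bidders who between them account for everything disclosed. Each finder gets the object for free with a probability fixed in advance. The others compete in an optimal auction in which nobody can win with a probability above a cap, whatever he bids. The cap limits what a bidder can gain by hiding a discovery, and the finder's share matches that gain.

The characterization yields exact answers. A seller who runs the standard optimal auction when nobody speaks up typically cannot guarantee any positive fraction of the optimal revenue when somebody does. With the right cap she guarantees the fraction $(n-1)/(2n-1)$ in every environment, and no mechanism guarantees more. Thus two bidders are enough for one third. If hazard rates are monotone, the best guarantee tends to one as the market grows, and the loss is asymptotic to $\ln\ln n/\ln n$.

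Three difficulties arise. The first is to say what optimal means for a seller who cannot take expectations over awareness levels. We do not choose an objective for her. A guarantee is any nonnegative function of the pooled value distribution that scales with the stakes, and it may also depend on how many bidders are needed to account for the pooled awareness. Fractions of Myerson's revenue and of the total surplus are examples. The same family of auctions suffices for all of them.

The second is to say what a bidder foresees when he speaks. In games with unawareness (Heifetz, Meier, and Schipper, 2013), he cannot imagine that a rival is aware of more than he is. We call such a bidder \emph{naive}. A \emph{wary} bidder suspects that others may know of things he does not, and disclosure must be optimal for him whatever they turn out to know. With naive bidders the seller never rewards more than one finder. With wary bidders she must reward all of them, and her best guarantee against $d$ finders falls to $(n-d)/(n(d+1))$.

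The third is to prove that nothing else does better. A mechanism may condition on the whole pattern of disclosures and on the distributions at all lower awareness levels. It might therefore be generous to different bidders in different circumstances, and never owe all of them at once. We rule this out by constructing a lattice and a random sequence of awareness profiles in which a random finder, by concealing, becomes a random ordinary bidder at the preceding profile. We then choose the value distributions level by level against the mechanism.

Among earlier papers on unawareness, Herweg and Schmidt (2020) construct an efficient procurement mechanism that rewards sellers for reporting design flaws. In Li and Schipper (2024) it is the auctioneer who is aware and the bidders who are not. Piermont (2024) studies a single expert who can reveal new actions. His observation that the expert must keep every option she would have had by revealing less is the starting point of our upper bounds. Guo and Shmaya (2023) and Gan and Li (2026) also study an agent who can hide options but cannot invent them. Constraints of this kind go back to Green and Laffont (1986), and Sher and Vohra (2015) apply them to monopoly pricing. Che, Iossa, and Rey (2021) study the use of contract rights to reward an innovator. In Segal (2003) and Caillaud and Robert (2005) the seller does not know the value distribution, but what one bidder tells her does not change the values of the others.

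The closest results without unawareness concern interdependent values. Bulow and Klemperer (2002) and Bergemann, Brooks, and Morris (2020) show that rationing can raise revenue when one bidder's signal moves everybody's value. Eden, Goldner, and Zheng (2022) and Eden, Feldman, Mauras, and Mohan (2024) obtain the tight fraction $1/(d+1)$ of optimal \emph{welfare}, under ex post incentive constraints, when at most $d$ bidders can lower a value by misreporting their signals. The factor $1/(d+1)$ in our result for wary bidders has the same origin as theirs. Our results concern revenue, allow Bayesian incentives at the bidding stage, and describe all scale-free guarantees. Our analysis of capped auctions uses familiar tools: the monopoly interpretation of virtual values (Bulow and Roberts, 1989), interim feasibility (Border, 1991), pooling at the top (Laffont and Robert, 1996), and ex ante supply constraints (Alaei, 2014).

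Section~\ref{model} presents the model. Section~\ref{secnaive} treats naive bidders and Section~\ref{secwary} wary bidders. Section~\ref{discussion} discusses dominant strategies, private disclosure, and the limits of the analysis. The appendix contains five auxiliary lemmas.

\section{Model}\label{model}

\subsection{Auctions with Unawareness}

A seller has one indivisible object, worth nothing to her. She faces a set $I=\{1,\dots,n\}$ of $n\ge2$ risk-neutral bidders with quasilinear utilities. We add priors to the payoff type spaces of Pram and Schipper (2025). An \emph{environment} $\cE$ consists of:
\begin{itemize}
\item[(i)] a finite lattice $L$ of awareness levels, whose least element $0$ is the seller's initial level;
\item[(ii)] for each $\ell\in L$, a probability space of types $(\Theta^\ell,\nu^\ell)$ and a measurable value function $v^\ell:\Theta^\ell\to(0,\infty)$, whose distribution $F^\ell$ has a finite mean;
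\item[(iii)] for $\ell'\le\ell$, a measurable projection of $\Theta^\ell$ onto $\Theta^{\ell'}$ that carries $\nu^\ell$ to $\nu^{\ell'}$. Projections compose, and the projection of a level to itself is the identity.
\end{itemize}
Types are drawn independently at the top level. A bidder with awareness $\ell$ perceives the projection $\theta$ of his type to $\Theta^\ell$ and values the object at $v^\ell(\theta)$. Condition (iii) says that greater awareness refines the description of types without changing the probabilities of events already conceived, in the spirit of reverse Bayesianism (Karni and Vier{\o}, 2013). Values may rise or fall with awareness.

The seller knows $(\Theta^0,\nu^0,v^0)$, which we fix throughout. Of the rest, she knows only that $F^\ell\in\cF$ for all $\ell\neq0$. Here $\cF$ is a nonempty class of distributions on $(0,\infty)$ with finite means. We assume that it is closed under rescaling: if $v\sim F\in\cF$ and $H>0$, then the distribution $HF$ of $Hv$ is in $\cF$. So she may have views about the shape of the distribution, but she cannot bound the stakes of something she has not thought of. The class $\cF$ may contain all distributions.

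For a profile $m\in L^n$, the \emph{pooled level} is $\bigvee m:=\bigvee_{i\in I}m_i$. A set $K\subseteq I$ \emph{spans} $m$ if $\bigvee_{i\in K}m_i=\bigvee m$. The \emph{dispersion} $k(m)$ is the size of a smallest spanning set. It is $0$ if nobody is more aware than the seller. Otherwise it is $1$ if some bidder is aware of everything that the others are, as is always the case when $L$ is a chain.

A \emph{mechanism} has two stages. First, each bidder $i$ reports a level $m_i$ at or below his own. The pooled level $\ell=\bigvee m$ is announced, and everybody becomes aware of it. Second, the bidders report types in $\Theta^\ell$, and these determine winning probabilities $q_i\ge0$, with $\sum_iq_i\le1$, and payments. The mechanism specifies these functions for every $\cE$ and $m$. They may depend only on $m$ and on $\cE|\ell$, the restriction of $\cE$ to the levels at or below $\ell$. This is how the seller's unawareness constrains her.

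Write $Q_i(m,\theta)$ and $P_i(m,\theta)$ for bidder $i$'s winning probability and expected payment when he reports type $\theta$ and the others report their $\ell$-types. We assume that $P_i(m,\cdot)$ is finite and integrable. It may be negative. The \emph{revenue} at $m$ is $\sum_i\E P_i(m,\theta_i)$, and bidder $i$'s \emph{cap} at $m$ is
$$c_i(m):=\sup_{\theta\in\Theta^\ell}Q_i(m,\theta).$$

\subsection{Solution Concept}

Fix $\cE$ and $m$, and let $\ell=\bigvee m$. For $\theta\in\Theta^\ell$, let $u_i(m,\theta):=v^\ell(\theta)Q_i(m,\theta)-P_i(m,\theta)$. The participation, incentive, and disclosure constraints of bidder $i$ at $m$ require, for all $\theta\in\Theta^\ell$,
\begin{align}
u_i(m,\theta)&\ge0,\tag{PC}\\
u_i(m,\theta)&\ge v^\ell(\theta)Q_i(m,\theta')-P_i(m,\theta')\quad\text{for all }\theta'\in\Theta^\ell,\tag{IC}\\
u_i(m,\theta)&\ge v^\ell(\theta)Q_i(m',\theta')-P_i(m',\theta')\quad\text{for all deviations }(m',\theta').\tag{DC}
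\end{align}
A \emph{deviation} consists of a profile $m'=(m_i',m_{-i})$ with $m_i'\le m_i$ and a type $\theta'$ at level $\bigvee m'$. Concealment can change what the others perceive. It does not change the deviator's value, since his own awareness and the announcement still add up to $\ell$.

\begin{defin}
A mechanism is \emph{incentive compatible for wary bidders} if (PC), (IC), and (DC) hold for all $\cE$, $m$, and $i$. It is \emph{incentive compatible for naive bidders} if (PC) and (IC) always hold, and (DC) holds whenever $m_i=\bigvee m$.
\end{defin}

The profiles with $m_i=\bigvee m$ are those that a naive bidder can conceive of when he decides what to disclose. Neither notion uses beliefs about the rivals' awareness. Both use the prior over their types.

\begin{defin}
A \emph{guarantee} $g$ consists of a number $g_0\ge0$ and functions $g_1,\dots,g_n:\cF\to[0,\infty)$ with $g_k(HF)=Hg_k(F)$ for all $H>0$. A mechanism \emph{attains} $g$ if, for all $\cE$ and $m$, its revenue is at least $g_0$ when $k(m)=0$, and at least $g_k(F^{\bigvee m})$ when $k(m)=k\ge1$. A guarantee is \emph{attainable} if some incentive compatible mechanism attains it.
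\end{defin}

In particular, the seller never expects a deficit. Let $\OPT_n(F)$ be the revenue of the optimal auction for $n$ bidders with value distribution $F$. We say that the seller guarantees the \emph{ratio} $\gamma$ at dispersion $k$ if she attains a guarantee with $g_k=\gamma\,\OPT_n$, evaluated at $F^0$ when $k=0$.

\subsection{Capped Auctions and Finders}

Let $v\sim F$ and $D(p):=\Pr(v\ge p)$. A monopolist with marginal cost $z\ge0$ earns $\pi(z):=\sup_p(p-z)D(p)$. Let $p(z)$ be her highest optimal price, with $p(z)=\infty$ if $\pi(z)=0$. Let $\sigma_F(z):=D(p(z))$ be her probability of selling. For almost every $z$, this is the probability that Myerson's ironed virtual value exceeds $z$. For an integer $N\ge0$ and $c,b\ge0$, define
\begin{equation}\label{Pi}
\Pi_F(N,c,b):=\int_0^\infty\min\left\{Nc\,\sigma_F(z),\ 1-(1-\sigma_F(z))^N,\ b\right\}dz .
\end{equation}
This function is nondecreasing, concave, and continuous in $(c,b)$, and $\Pi_{HF}=H\Pi_F$.

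By Lemma~\ref{capped} in the appendix, $\Pi_F(N,c,b)$ is the most that can be earned from $N$ bidders if no type wins with probability above $c$ and the object is sold with probability at most $b$. In particular, $\OPT_n(F)=\Pi_F(n,1,1)$. We call the auction that earns this amount the \emph{capped auction} $(N,c,b)$. For regular $F$ and $Nc\ge1$, it sells to the highest bidder subject to a reserve price, and treats all bids above a ceiling as tied.

Fix an ordering of the subsets of $I$ in which smaller sets come first. The \emph{finders} at $m$ are the members of the first spanning set. Suppose that there are $k$ of them and that $ke\le1$. In the \emph{finder's auction with share $e$ and cap $c$}, the other bidders take part in the capped auction $(n-k,c,1-ke)$ for the pooled distribution. If the object remains unsold, a lottery gives it to a finder for free or leaves it with the seller. The odds are set so that each finder wins with overall probability $e$. This is possible because the object remains unsold with probability at least $ke$. The rule refers only to the identity of the finders and to the distribution of values, so the seller can announce it without describing any unforeseen contingency.

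\section{Naive Bidders}\label{secnaive}

\subsection{Two Bidders}

Let $n=2$, and let $F^0$ be uniform on $(0,1]$. The optimal auction at level $0$ is a second-price auction with reserve price $1/2$, and it earns $5/12$. Now suppose that bidder 1 alone is aware of a use that makes the object worth a large amount $H$ to both bidders. By keeping quiet and bidding $1$, he wins for sure and pays at most $1$. Any rule that induces him to speak must therefore leave him $H-1$. The seller earns at most $1$, where an aware seller would earn $H$.

Suppose instead that she caps winning probabilities at $x$ and promises a finder the share $x$. Silence no longer pays. If the disclosure makes the object worth $H$ to both bidders, she earns $\min\{x,1-x\}H$. If it makes the object very valuable to a rare type, she earns about $x/2$ of the optimal revenue, because only one bidder pays and he is served with probability $x$. The cap $x=2/3$ gives her one third in both cases. When nothing is disclosed, each bidder with a value above $1/2$ then gets the object with probability $2/3$ at the price $1/2$. Her revenue is $1/3$ rather than $5/12$.

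\subsection{Any Finite Number of Bidders}

The next theorem shows that choosing $x$ is all there is to the seller's problem.

\begin{theo}\label{naive}
With naive bidders, a guarantee $g$ is attainable if and only if there is $x\in[0,1]$ such that, for all $F\in\cF$,
\begin{equation}\label{naivecond}
g_0\le\Pi_{F^0}(n,x,1),\qquad g_1(F)\le\Pi_F(n-1,x,1-x),\qquad g_k(F)\le\Pi_F(n,x,1)\ \text{ for }k\ge2 .
\end{equation}
It is then attained by running the finder's auction with share $x$ and cap $x$ when the dispersion is $1$, and the capped auction $(n,x,1)$ otherwise.
\end{theo}

\noindent\textsc{Proof. } \textbf{Sufficiency:} By Lemma~\ref{capped} (ii), the mechanism earns the amounts in \eqref{naivecond} and satisfies (PC) and (IC). Payments are nonnegative, and no report ever wins with probability above $x$.

Consider a bidder $i$ with $m_i=\bigvee m$. If $m_i=0$, then (DC) is just (IC). Otherwise the dispersion is $1$. If $i$ is the finder, he wins with probability $x$ for free, and no deviation does better. If some $j\ne i$ is the finder, a lower report by $i$ changes neither the pooled level nor the finder. So (DC) again follows from (IC).

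\medskip
\noindent\textbf{Necessity:} Take an incentive compatible mechanism that attains $g$. Let $x_i$ be the supremum of $c_i(m)$ over all environments and profiles, and let $x:=\frac1n\sum_ix_i$. By Lemma~\ref{capped} (i), revenue never exceeds $\Pi_F(n,x,1)$ when the pooled distribution is $F$. This gives the inequality for $g_0$. It also gives those for $k\ge2$, since every pair $(k,F)$ occurs: let $L$ consist of the subsets of $\{1,\dots,k\}$, let bidder $i\le k$ have awareness $\{i\}$ and the others $\emptyset$, and let the value at each nonzero level be a new independent coordinate with distribution $F$.

For $k=1$, fix $i$, $F\in\cF$ with mean $\mu$, and $\varepsilon>0$. Choose $\cE$, $m$, and $\theta'$ with $Q_i(m,\theta')\ge x_i-\varepsilon$. Then choose $H>0$ with $P_i(m,\theta')\le\varepsilon H$. Extend $\cE|\bigvee m$ by a new top level $\ell^*$, at which the value is a new independent coordinate with distribution $HF$. The profile $(\ell^*,m_{-i})$ has dispersion $1$, and (DC) applies to $i$ there. The mechanism at $m$ is unaffected by the extension, so $i$ can deviate to $(m,\theta')$ on the same terms. Every bidder $j$, including $i$, has a cap of at most $x_j$ at the new profile. Lemma~\ref{rent}, with $K=\{i\}$, $e=x_i$, and $o=0$, gives
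$$g_1(F)\le\delta+\Pi_F\left(n-1,\ \frac{nx-x_i}{n-1},\ 1-x_i+F(\eta)+\frac\delta\eta\right)$$
for every $\eta>0$, where $\delta=(\mu+1)\varepsilon$. Let $\varepsilon\to0$ and then $\eta\to0$. Averaging over $i$ and using the concavity of $\Pi_F$ yields $g_1(F)\le\Pi_F(n-1,x,1-x)$. \hfill$\Box$

\bigskip

The seller pays for disclosure in kind. A cash prize fixed in advance is too small after very good news and causes a deficit after very bad news. A prize that grows with the news invites the finder to report the good part and hide the bad. A share of the object adjusts to the stakes by itself.

\begin{cor}\label{naiveratio}
Let bidders be naive.
\begin{itemize}
\item[(i)] Every attainable guarantee has $g_1(F)<\OPT_n(F)$ for all $F\in\cF$. If $\sigma_{F^0}$ is continuous and $g_0=\OPT_n(F^0)$, then $g_1\equiv0$.
\item[(ii)] The cap $x=n/(2n-1)$ guarantees the ratio $(n-1)/(2n-1)$ at every dispersion. If $\cF$ contains all Pareto distributions with finite mean, no mechanism guarantees a higher ratio at dispersion $1$.
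\end{itemize}
\end{cor}

\noindent\textsc{Proof. } (i) For all $s\in(0,1]$ we have $\min\{(n-1)xs,\,1-(1-s)^{n-1},\,1-x\}<1-(1-s)^n$, which proves the first claim. If $x<1$, then $nxs<1-(1-s)^n$ for all small $s>0$. A continuous $\sigma_{F^0}$ takes such values on a set of positive measure. Hence $g_0=\OPT_n(F^0)$ forces $x=1$, and $\Pi_F(n-1,1,0)=0$.

(ii) By Lemma~\ref{worst}, the cap $x$ guarantees the ratio $\min\{(n-1)x/n,\,1-x\}$ at dispersion $1$ and the ratio $x$ at all other dispersions. The first ratio is exact if $\cF$ contains the Pareto distributions, and it is largest at $x=n/(2n-1)$. \hfill$\Box$

\bigskip

The continuity condition in (i) holds when $F^0$ has a density and a strictly increasing virtual value. Pareto distributions are regular, so assuming regularity does not improve the ratio in (ii).

\section{Wary Bidders}\label{secwary}

\subsection{Three Bidders}

Suppose that bidder 1 is aware of one contingency, bidder 2 of another, and bidder 3 of neither. Under the mechanism of Theorem~\ref{naive}, bidders 1 and 2 both speak in the hope of being the finder, and neither is rewarded. Wary bidders allow for this outcome. Each of the two could keep quiet, let the other be the finder, and bid as an ordinary bidder. Say that this lets him win with probability $x_1$. If the two contingencies together make the object very valuable, each must be promised about $x_1$ for speaking. Hence $x_1\le1/2$. At dispersion $1$ only two of the three bidders pay, so the ratio there is at most $2x_1/3\le1/3$. With naive bidders it was $2/5$.

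This argument assumes that one number $x_1$ describes what both bidders can get by concealing. A general mechanism need not have this property, and most of the next proof is devoted to removing the assumption.

\subsection{Any Finite Number of Bidders}

A \emph{schedule} is a sequence $x_0\ge x_1\ge\dots\ge x_n=0$ with $kx_{k-1}\le1$ for $k=1,\dots,n$.

\begin{theo}\label{wary}
With wary bidders, a guarantee $g$ is attainable if and only if there is a schedule such that, for all $F\in\cF$,
\begin{equation}\label{warycond}
g_0\le\Pi_{F^0}(n,x_0,1),\qquad g_k(F)\le\Pi_F(n-k,\ x_k,\ 1-kx_{k-1})\quad\text{for }k=1,\dots,n .
\end{equation}
It is then attained by running the capped auction $(n,x_0,1)$ when nothing is disclosed, and the finder's auction with share $x_{k-1}$ and cap $x_k$ when the dispersion is $k\ge1$.
\end{theo}

\noindent\textsc{Proof. } \textbf{Sufficiency:} The revenues, (PC), and (IC) follow from Lemma~\ref{capped} (ii), and payments are nonnegative. To check (DC), let bidder $i$ lower his report, changing $m$ to $m'$. Let $K$ and $K'$ be the sets of finders before and after, with sizes $k$ and $k'$.

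If $i\notin K$, then the pooled level is unchanged and $K$ still spans. Any set that spans $m'$ also spans $m$, so $K'=K$. The auction is the same, and (DC) follows from (IC).

If $i\in K$, truthful disclosure gives him the object for free with probability $x_{k-1}$. The set $K'\cup\{i\}$ spans $m$, because $m_i\vee\bigvee m'=\bigvee m$. If $i\in K'$, it follows that $k'\ge k$, and his new share is $x_{k'-1}\le x_{k-1}$. If $i\notin K'$, it follows that $k'\ge k-1$, and he faces the cap $x_{k'}\le x_{k-1}$. In neither case does he gain.

\medskip
\noindent\textbf{Necessity:} Take an incentive compatible mechanism that attains $g$. Define
\begin{align*}
C_0&:=\{(e,c)\in[0,1]^2:\ g_0\le\Pi_{F^0}(n,c,1)\},\\
C_k&:=\{(e,c)\in[0,1]^2:\ ke\le1\text{ and }g_k(F)\le\Pi_F(n-k,c,1-ke)\text{ for all }F\in\cF\}
\end{align*}
for $k=1,\dots,n$. These sets are closed. A point of $C_k$ stays in $C_k$ if $e$ is lowered or $c$ is raised within $[0,1]$.

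Call a sequence $(k_0,\dots,k_T)$ \emph{admissible} if $k_0=0$ and $1\le k_t\le k_{t-1}+1\le n$ for $t=1,\dots,T$. Steps 1 to 4 show that for every admissible sequence there are $\bar c_0,\dots,\bar c_T\in[0,1]$ with
\begin{equation}\label{chain}
(\bar c_{t-1},\bar c_t)\in C_{k_t}\quad\text{for }t=0,\dots,T,\qquad\text{where }\bar c_{-1}:=0 .
\end{equation}
Step 5 deduces the theorem. Fix an admissible sequence, a nonempty finite set $\cF'\subseteq\cF$, a number $\varepsilon\in(0,1)$, and an integer $M\ge\varepsilon^{-2}$.

\medskip
\noindent\textbf{Step 1, a random sequence of finders:} A \emph{path} is a sequence $(S_0,\dots,S_T)$ of subsets of $I$ with $|S_t|=k_t$ such that, for $t\ge1$, the set $S_t\setminus S_{t-1}$ consists of a single bidder $i_t$. Paths exist by admissibility. Draw one uniformly at random.

A \emph{spell} of bidder $i$ is a maximal interval of dates $t$ with $i\in S_t$. Let $h_i(t)$ be the last date of his latest spell that begins at or before $t$, and let $h_i(t)=0$ if there is none. For $t\ge1$ we have $i\in S_t$ if and only if $h_i(t)\ge t$. The vectors $h(t-1)$ and $h(t)$ differ only in coordinate $i_t$, which strictly increases. We claim that, for $t\ge1$:
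\begin{itemize}
\item[(a)] conditional on $h(t)$, the bidder $i_t$ is uniformly distributed on $S_t$;
\item[(b)] conditional on $h(t-1)$, the bidder $i_t$ is uniformly distributed on $I\setminus S_{t-1}$.
\end{itemize}
For (a), fix the value of $h(t)$, which determines $S_t$. Take a permutation $\rho$ of $S_t$, apply it to $S_0,\dots,S_t$, and leave the later sets alone. This preserves $h(t)$, since $h_i(t)$ depends only on $S_t,\dots,S_T$ for $i\in S_t$, and the spells of the other bidders are unchanged. So it is a bijection of the paths with the given $h(t)$, and it sends $i_t$ to $\rho(i_t)$.

For (b), fix $h(t-1)$ and apply a permutation $\rho$ of $I\setminus S_{t-1}$ to $S_{t-1},\dots,S_T$. The spells of the members of $S_{t-1}$ are unchanged. For any other bidder, $h_i(t-1)$ depends only on $S_0,\dots,S_{t-1}$. So this bijection preserves $h(t-1)$ and sends $i_t$ to $\rho(i_t)$.

Next, draw $\omega_1,\dots,\omega_n$ uniformly from $\{1,\dots,M\}$, independently of each other and of the path. Set
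$$a_i(t):=M(h_i(t)-1)+\omega_i\ \text{ if }h_i(t)\ge1,\qquad a_i(t):=0\ \text{ otherwise}.$$
For $r\ge1$ we have $a_i(t)>M(r-1)$ if and only if $h_i(t)\ge r$.

\medskip
\noindent\textbf{Step 2, the lattice:} Call a vector $\ell\in\{0,\dots,MT\}^n$ \emph{closed} if, for each $r=1,\dots,T$,
\begin{equation}\label{closed}
|\{i:\ell_i>M(r-1)\}|\ge k_r\quad\Longrightarrow\quad\ell_i\ge M(r-1)\text{ for all }i\in I .
\end{equation}
The zero vector and the top vector are closed, and so is the coordinatewise minimum of two closed vectors. Hence the closed vectors form a lattice $L$, and every $a\in\{0,\dots,MT\}^n$ has a least closed upper bound $\cl(a)$. Associate with $a$ the awareness profile $m(a)$ in which $m_i(a)$ is the closure of the vector with $a_i$ in coordinate $i$ and zeros elsewhere. Its pooled level is $\cl(a)$.

Let $t\ge1$ and $a=a(t)$. Define $\ell$ by $\ell_i=a_i$ for $i\in S_t$ and $\ell_i=M(t-1)$ otherwise. Then $a\le\ell$. The vector $\ell$ is closed: for $r\le t$ the conclusion of \eqref{closed} holds, and for $r>t$ any bidder with $\ell_i>M(r-1)$ belongs to $S_{r-1}\cap S_r$, which has only $k_r-1$ members. By \eqref{closed} with $r=t$, every closed vector that dominates $a$ on $S_t$ dominates $\ell$. Hence $\cl(a)=\ell$, and $S_t$ spans $m(a)$.

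For $i\in S_t$, the vector obtained from $\ell$ by lowering $\ell_i$ by one is closed for the same reasons. Thus
\begin{equation}\label{pivotal}
\cl(a_i',a_{-i})<\cl(a)\quad\text{for all }i\in S_t\text{ and }a_i'<a_i .
\end{equation}
In particular every spanning set contains $S_t$, so the dispersion is $k_t$. Finally, $\ell$ determines the date, because $t$ is the largest $r$ for which the premise of \eqref{closed} holds.

\medskip
\noindent\textbf{Step 3, the values:} A type at level $\ell$ consists of a level-$0$ type and one independent coordinate in $(0,\infty)$ for each level $\ell'$ with $0<\ell'\le\ell$. Projections delete coordinates. For $\ell\ne0$, the value $v^\ell$ is the coordinate of $\ell$ itself. It has distribution $H_\ell F_\ell$, where $H_\ell>0$ and $F_\ell\in\cF'$ are chosen only after all lower levels have been dealt with.

For any vector $a$, write $c_i(a)$ for $c_i(m(a))$, and define
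$$e_i(a):=\max_{0\le a_i'<a_i}c_i(a_i',a_{-i})\quad\text{if }a_i\ge1 .$$
For a realization $a$ of $a(t)$, let $c(a)$ be the average of $c_j(a)$ over $j\notin S_t$, or $0$ if $S_t=I$. For $t\ge1$, let $e(a)$ and $o(a)$ be the averages over $i\in S_t$ of $e_i(a)$ and of $(c_i(a)-e_i(a))^+$, respectively.

If $\ell\neq0$ is not a possible value of any $\cl(a(t))$, choose $H_\ell$ and $F_\ell$ arbitrarily. Otherwise $\ell$ belongs to a unique date $t\ge1$. Consider the finitely many realizations $a$ of $a(t)$ with $\cl(a)=\ell$. By \eqref{pivotal}, the mechanism at the profiles that define $e_i(a)$, $i\in S_t$, is already determined. For each such $a$ and $i$, select a deviation to one of these profiles that wins with probability at least $e_i(a)-\varepsilon$. Choose $H_\ell$ so large that each selected deviation costs at most $\varepsilon H_\ell$.

Each candidate $F\in\cF'$ for $F_\ell$ now completes an environment with top level $\ell$. Let $c^F(a)$ and $o^F(a)$ be the values of $c(a)$ and $o(a)$ in that environment. Note that $e(a)$ does not depend on $F$. Choose as $F_\ell$ a candidate that maximizes
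\begin{equation}\label{greedy}
\E\left[c^F(a(t))+o^F(a(t))/\varepsilon\ \middle|\ \cl(a(t))=\ell\right].
\end{equation}

\medskip
\noindent\textbf{Step 4, averaging:} In the environment so constructed, let $\bar c_t:=\E\,c(a(t))$. Lemma~\ref{capped} (i) gives $(0,\bar c_0)\in C_0$. Fix $t\ge1$ and write $k=k_t$. By (a), the definition of $e_i$, and (b),
\begin{equation}\label{balance}
\E\,e(a(t))=\E\,e_{i_t}(a(t))\ge\E\,c_{i_t}(a(t-1))=\bar c_{t-1}.
\end{equation}
For fixed $a_{-i}$, the numbers $(c_i(a)-e_i(a))^+$, $a_i=1,\dots,MT$, are the increments of a running maximum in $[0,1]$. So they sum to at most $1$. Conditional on the path and on $\omega_{-i}$, the vector $a_{-i}(t)$ is fixed and $a_i(t)$ is uniform on $M$ values for $i\in S_t$. Therefore $\E\,o(a(t))\le1/M\le\varepsilon^2$. The choice in \eqref{greedy} now implies, for every $F\in\cF'$,
$$\E\,c^F(a(t))+\E\,o^F(a(t))/\varepsilon\le\bar c_t+\varepsilon .$$
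Both terms on the left are nonnegative, so
\begin{equation}\label{small}
\E\,c^F(a(t))\le\bar c_t+\varepsilon\qquad\text{and}\qquad\E\,o^F(a(t))\le2\varepsilon .
\end{equation}

Fix $F\in\cF'$ with mean $\mu$, and fix $\eta>0$. The mechanism attains $g$ in every environment, including the candidates of Step 3 that were not chosen. For each realization $a$ of $a(t)$, apply Lemma~\ref{rent} with $K=S_t$ to $m(a)$ in the candidate environment for $F$. Take expectations, and use the concavity and monotonicity of $\Pi_F$ together with \eqref{balance} and \eqref{small}. With $\delta:=(3\mu+1)\varepsilon$, we obtain
$$g_k(F)\le k\delta+\Pi_F\left(n-k,\ \bar c_t+\varepsilon,\ 1-k\bar c_{t-1}+kF(\eta)+\frac{k\delta}\eta\right),$$
and the last argument of $\Pi_F$ is nonnegative.

Let $\varepsilon\to0$ along a sequence on which $(\bar c_0,\dots,\bar c_T)$ converges, and then let $\eta\to0$. The limit vector satisfies \eqref{chain} with $\cF'$ in place of $\cF$. The vectors with this property form a nonempty compact set that shrinks as $\cF'$ grows. By the finite intersection property, some vector satisfies \eqref{chain} for $\cF$ itself.

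\medskip
\noindent\textbf{Step 5, the schedule:} Given an admissible sequence $\kappa=(k_0,\dots,k_T)$, set $y_{-1}:=0$ and let $y_t$ be the least $c$ with $(y_{t-1},c)\in C_{k_t}$. By \eqref{chain} and induction, $y_t$ exists and $y_t\le\bar c_t$. Write $y(\kappa):=y_T$. Set $x_n:=0$ and, for $k<n$,
$$x_k:=\sup\{y(\kappa):\ \kappa\text{ is admissible and its last entry is in }\{k,\dots,n-1\}\}.$$
The set is nonempty because $(0,1,\dots,k)$ is admissible. Clearly $x_0\ge\dots\ge x_n$ and $(0,x_0)\in C_0$.

Let $1\le k\le n$, and let $\kappa$ be admissible with its last entry in $\{k-1,\dots,n-1\}$. Appending $k$ gives an admissible sequence $\kappa'$ with $(y(\kappa),y(\kappa'))\in C_k$. We have $y(\kappa')\le x_k$. For $k<n$ this holds by definition, and for $k=n$ it holds because $C_n$ does not restrict $c$. Hence $(y(\kappa),x_k)\in C_k$. Since $C_k$ is closed, taking the supremum over $\kappa$ gives $(x_{k-1},x_k)\in C_k$. So $x$ is a schedule that satisfies \eqref{warycond}. \hfill$\Box$

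\bigskip

The number $x_k$ is the most that any bidder can win when $k$ \emph{other} bidders are finders. An ordinary bidder pays for this probability, and a finder gets it for free. Raising $x_k$ thus helps the seller at dispersion $k$ and hurts her at dispersion $k+1$.

\begin{cor}\label{waryratio}
Let bidders be wary, and let $\cF$ contain all Pareto distributions with finite mean.
\begin{itemize}
\item[(i)] Ratios $\gamma_1,\dots,\gamma_n\ge0$ can be guaranteed simultaneously at dispersions $1,\dots,n$ if and only if $\gamma_n=0$ and
$$\gamma_k+\frac{kn}{n-j}\,\gamma_j\le1\quad\text{whenever }1\le k\le n\text{ and }\max\{1,k-1\}\le j\le n-1 .$$
\item[(ii)] For $1\le d<n$, the highest ratio that can be guaranteed at all dispersions up to $d$ is $\dfrac{n-d}{n(d+1)}$.
\item[(iii)] A single mechanism guarantees the ratio $\dfrac{n-k}{n(k+2)}$ at every dispersion $k$.
\end{itemize}
\end{cor}

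\noindent\textsc{Proof. } By Lemma~\ref{worst}, a schedule guarantees exactly $\min\{(n-k)x_k/n,\,1-kx_{k-1}\}$ at dispersion $k\ge1$, and at least $x_0$ at dispersion $0$. In (i), the first term requires $\gamma_n=0$ and $x_j\ge n\gamma_j/(n-j)$ for $1\le j<n$. The least nonincreasing sequence with this property meets the requirements of the second term precisely when the stated inequalities hold. For (ii), every schedule has $x_d\le1/(d+1)$, and the resulting bound is attained by $x_k=1/(d+1)$ for $k\le d$ and $x_k=0$ for $k>d$. For (iii), take $x_k=1/(k+2)$ for $k<n$. \hfill$\Box$

\bigskip

Part (iii) shows that the seller loses little from not knowing how dispersed awareness is. A cap is expensive when revenue comes from rare high values. With monotone hazard rates and many bidders, a small cap costs little, and so finders can be paid a small share.

\begin{cor}\label{mhr}
Let $\cF$ be the class of distributions with nondecreasing hazard rate, and let $F^0\in\cF$. With wary bidders, the highest ratio that can be guaranteed at all dispersions up to $d$ is
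$$1-\frac{\ln d+\ln\ln n+O(1)}{\ln n}\qquad\text{as }n\to\infty,$$
uniformly in $1\le d\le\sqrt n$. With naive bidders, the highest ratio that can be guaranteed at all dispersions is given by the same formula with $d=1$.
\end{cor}

\noindent\textsc{Proof. } \textbf{Lower bound:} Let $x:=1/(d\ln n)$. For large $n$, setting $x_k=x$ for $k\le d$ and $x_k=0$ otherwise defines a schedule. With naive bidders, use the cap $x$ with $d=1$. In every relevant case, revenue is $\Pi_F(N,x,b)$ with $n/2\le N\le n$ and $b\ge1-1/\ln n$.

A value with nondecreasing hazard rate can be written as $\varphi(\xi)$, where $\xi$ is standard exponential and $\varphi$ is nonnegative, nondecreasing, and concave. By Jensen's inequality, $\OPT_n(F)\le\E\max_i\varphi(\xi_i)\le\varphi(1+\ln n)$. Let $G(s):=\min\{Nxs,\,1-(1-s)^N,\,b\}$ and $s^*:=1/(Nx)$. Then $1/n\le s^*\le2d\ln n/n$ and $G(s^*)\ge1-1/\ln n$. Since $G$ is concave and nondecreasing, $G(s)\ge G(s^*)\min\{s,s^*\}/s^*$. Since $D(\varphi(\ln(1/s^*)))\ge s^*$, inequality \eqref{price} in the appendix and the concavity of $\varphi$ give
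$$\Pi_F(N,x,b)\ge G(s^*)\,\varphi\left(\ln\frac1{s^*}\right)\ge\left(1-\frac1{\ln n}\right)\frac{\ln n-\ln d-\ln\ln n-\ln2}{1+\ln n}\,\OPT_n(F).$$

\noindent\textbf{Upper bound:} Let $F$ be standard exponential. Then $\sigma_F(z)=\exp(-1-z)$ and $\OPT_n(F)=\E(\max_i\xi_i-1)^+\ge\ln n-1$. Given a schedule, let $y:=dx_{d-1}\le1$, so that $x_d\le y/d$. With naive bidders, let $y:=x$. If $y=0$, revenue at dispersion $d$ is zero. Otherwise, with $\Lambda:=\ln(n/d)$, it is at most
$$\int_0^\infty\min\left\{\frac{ny}d\exp(-z),\,1-y\right\}dz\le(1-y)(\Lambda+\ln y)^++1\le\Lambda-\ln\Lambda+1 .$$
The last step uses $\ln y-y\Lambda\le-\ln\Lambda-1$ and $-y\ln y\le1$. As $\Lambda\ge\frac12\ln n$, the bound follows. \hfill$\Box$

\section{Discussion}\label{discussion}

\subsection{Dominant Strategies and Other Auction Problems}

The finder's auction uses the prior, but a simple variant works in dominant strategies and well beyond our model. Allow several goods, asymmetric or correlated types, and any nonnegative valuations with free disposal. For each level and each set of finders, fix an auction among the other bidders that is dominant-strategy incentive compatible and individually rational, with nonnegative payments. Take a schedule with $kx_{k-1}+x_k\le1$ for all $k\ge1$, such as $x_k=1/(k+2)$ for $k<n$. Announce only the pooled level and the finders. At dispersion $k$, give everything to each finder with probability $x_{k-1}$, and run the auction with probability $x_k$.

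The sufficiency argument of Theorem~\ref{wary} now applies whatever the others report. An ordinary bidder cannot change the announcement by concealing. A finder who conceals receives goods with probability at most $x_{k-1}$. The seller earns the fraction $x_k$ of the revenue of the chosen auction. With naive bidders, the argument of Theorem~\ref{naive} permits the fraction $1/2$ at every dispersion.

In our model, $\OPT_{n-k}\ge\frac{n-k}n\OPT_n$ by Lemma~\ref{worst}. So the ratios in Corollary~\ref{waryratio} (ii) and (iii) are attained in dominant strategies. With naive bidders, dominant strategies deliver $(n-1)/(2n)$, against the optimum of $(n-1)/(2n-1)$.

\subsection{Public versus Private Disclosure}

Could a seller with naive bidders do better with several rounds of elaboration, as in Pram and Schipper (2025), or with private messages? Consider a protocol whose equilibrium does not depend on beliefs about the rivals' awareness, and in which every bidder eventually learns the pooled level and may then withdraw. Its outcome at a profile with pooled level $\ell$ depends only on that profile, the $\ell$-types, and $\cE|\ell$. It satisfies (PC). It satisfies (DC) for a bidder who is aware of $\ell$, because he can imitate any less aware bidder throughout. It also satisfies (IC) between types with the same projections to all levels below $\ell$, because they behave alike until they become aware of $\ell$.

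The necessity proof of Theorem~\ref{naive} needs no more than this. It uses (IC) only at level $0$ and at levels where the value is a new independent coordinate, and there Lemma~\ref{payment} can be applied conditionally on the other coordinates. Such protocols therefore attain no additional guarantees. We do not study a seller who may hold bidders to their bids while withholding bad news from them.

\subsection{Limits of the Analysis}

Our seller commits to her procedure, and our incentive constraints are weak inequalities. We do not claim that truthful disclosure is the only rationalizable behavior, which is the kind of conclusion that Francetich and Schipper (2025) seek without commitment. Our guarantees depend on the awareness profile only through its dispersion and the pooled distribution, so they do not record any extra revenue that might be available when several bidders share the same discovery. Finally, the upper bounds rely on the seller's inability to bound the stakes. If she can bound them, or has a prior over them, the finder's auction still delivers the stated revenues but need not be optimal. We leave that problem open.

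\appendix
\setcounter{lem}{0}
\renewcommand{\thelem}{\Alph{section}\arabic{lem}}

\section{Capped Auctions and Awareness Rents}

Fix $F$ and write $\sigma=\sigma_F$. If $\pi(z)>0$, a highest optimal price exists, because $D$ is upper semicontinuous and $pD(p)\to0$ as $p\to\infty$. By revealed preference, $\sigma$ is nonincreasing and $p(\cdot)$ is nondecreasing. The function $\pi$ is convex and Lipschitz, tends to $0$, and has $-\sigma(z)$ as a subgradient at $z$. Hence $\pi(z)=\int_z^\infty\sigma$.

For $y>0$, let $z_0:=\inf\{z\ge0:\sigma(z)\le y\}$. Then $\int_0^\infty\min\{y,\sigma\}=z_0y+\pi(z_0)$. If $y\le D(p)$, then $\pi(z_0)\ge(p-z_0)^+D(p)\ge(p-z_0)y$. Thus
\begin{equation}\label{price}
\int_0^\infty\min\{y,\sigma(z)\}\,dz\ge py\qquad\text{whenever }0\le y\le D(p).
\end{equation}
Equality holds if $p=p(z')<\infty$ and $y=\sigma(z')$, since the integral is then $z'\sigma(z')+\pi(z')$.

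The first lemma is Myerson's bound on payments, in a form that needs no density.

\begin{lem}\label{payment}
If a bidder with value $v\sim F$ faces $(Q,P)$ satisfying (PC) and (IC), then
$$\E P\le\int_0^\infty\E\left[Q\,\one\{v\ge p(z)\}\right]dz .$$
\end{lem}

\noindent\textsc{Proof. } The function $U(w):=\max\{0,\sup_\theta(wQ(\theta)-P(\theta))\}$ is finite, convex, and nondecreasing. It equals the payoff of type $\theta$ at $w=v(\theta)$, where $Q(\theta)$ is a subgradient. Let $\lambda$ be the measure on $[0,\infty)$ such that $\lambda([0,w])$ is the right derivative of $U$ at $w$. Then $U(w)=U(0)+\int(w-p)^+d\lambda(p)$. For a suitable $\zeta(\theta)\in[0,1]$, the functions $\chi_p:=\one\{v>p\}+\zeta\,\one\{v=p\}$ satisfy
$$Q=\int\chi_p\,d\lambda(p),\qquad P=vQ-U(v)\le\int p\,\chi_p\,d\lambda(p).$$
Let $y:=\E\chi_p\le D(p)$. Then $\E[\chi_p\one\{v\ge p(z)\}]=\min\{y,\sigma(z)\}$. Apply \eqref{price} and integrate with respect to $\lambda$. \hfill$\Box$

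\begin{lem}\label{capped}
Consider $N$ bidders with independent values drawn from $F$.
\begin{itemize}
\item[(i)] Suppose that (PC) and (IC) hold for them, that their caps average at most $c$, and that their total probability of winning is at most $b$. Then their expected payments sum to at most $\Pi_F(N,c,b)$.
\item[(ii)] For $c\in[0,1]$ and $b\ge0$, there is an auction satisfying (PC) and (IC), with nonnegative payments, caps at most $c$, and probability of sale at most $b$, that earns $\Pi_F(N,c,b)$.
\end{itemize}
\end{lem}

\noindent\textsc{Proof. } (i) The sum $\sum_j\E[q_j\one\{v_j\ge p(z)\}]$ is at most $Nc\,\sigma(z)$ because of the caps, at most $1-(1-\sigma(z))^N$ because there is one object, and at most $b$. Apply Lemma~\ref{payment}.

(ii) Let $N\ge1$, and let $\psi(v)$ be the length of the interval $\{z>0:p(z)\le v\}$. Then $\Pr(\psi>z)=\sigma(z)$ for all but countably many $z$. Give a bidder with $\psi(v_j)=z$ a rank $s_j$ drawn independently and uniformly between $\Pr(\psi>z)$ and $\Pr(\psi\ge z)$. Ranks are uniform on $[0,1]$, and the events $\{\psi(v_j)>z\}$ and $\{s_j<\Pr(\psi>z)\}$ agree almost surely.

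Let $G_0(s):=\min\{Ncs,\,1-(1-s)^N\}$. Let $\alpha$ be the largest $s\in[0,1]$ with $G_0(s)=Ncs$, and $\beta$ the largest with $G_0(s)\le b$. Select the bidder with the lowest rank, treating all ranks in $[0,\alpha]$ as tied and breaking ties uniformly. Retain him with probability $\min\{1,Nc\}$. A bidder of rank $s$ is then selected and retained with probability $c$ if $s\le\alpha$, and $(1-s)^{N-1}$ if $s>\alpha$. This is the slope of the concave function $G_0/N$, so it is nonincreasing and at most $c$. Sell to the retained bidder unless his rank exceeds $\beta$ or his $\psi$ is zero.

The object is sold to a bidder with $\psi>z$ with probability $\min\{G_0(\Pr(\psi>z)),b\}$. So the probability of sale is at most $b$, and $\sum_j\E[\psi(v_j)q_j]=\Pi_F(N,c,b)$.

It remains to set payments. A bidder's winning probability $Q(v)$ is a nondecreasing function of $\psi(v)$ that vanishes when $\psi(v)=0$. For $u\in(0,1)$, the set $A_u:=\{v:Q(v)>u\}$ is therefore empty, or equals $\{\psi>z\}$ for some $z\ge0$, or equals $\{\psi\ge z\}$ for some $z>0$. If nonempty, it is a monotone limit of sets $\{v\ge p(z')\}$. The equality case of \eqref{price} says that $p(z')\sigma(z')=\E[\psi\,\one\{v\ge p(z')\}]$, so in the limit $(\inf A_u)\Pr(A_u)=\E[\psi\,\one_{A_u}]$. Charge $P(v):=\int_0^{Q(v)}\inf A_u\,du$. Then $(Q,P)$ is a lottery over posted prices, so it satisfies (PC) and (IC), and $\E P=\E[\psi Q]$. \hfill$\Box$

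\begin{lem}\label{worst}
For $N\le n$, $c\in[0,1]$, and $b\ge0$, we have $\Pi_F(N,c,b)\ge\min\{Nc/n,\,b\}\,\OPT_n(F)$. No larger constant works for all Pareto distributions with finite mean.
\end{lem}

\noindent\textsc{Proof. } The inequality follows from \eqref{Pi}, since $1-(1-s)^n\le\min\{ns,1\}$ and $1-(1-s)^N\ge\frac Nn(1-(1-s)^n)$. Now let $D(p)=\min\{1,p^{-\alpha}\}$ with $\alpha>1$. Then $p(z)=\max\{1,\alpha z/(\alpha-1)\}$. After a linear change of variable, which does not affect the ratio, $\sigma(z)=\min\{1,z^{-\alpha}\}$. As $\alpha\downarrow1$, we have $\int\sigma\to\infty$ and $\int\sigma^2\le2$. Since $\Pi_F\le Nc\int\sigma$ and $\OPT_n\ge n\int\sigma-n^2\int\sigma^2$, the ratio is at most $Nc/n$ in the limit. Also $\OPT_n\ge1$ and $\Pi_F\le b+n/(\alpha-1)$, so it is at most $b$ in the limit as $\alpha\to\infty$. \hfill$\Box$

\bigskip

The last two lemmas concern a mechanism that attains a guarantee $g$ and is incentive compatible for naive or for wary bidders.

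\begin{lem}\label{nosubsidy}
For all $\cE$, $m$, $i$, and $\theta$, we have $P_i(m,\theta)\ge0$.
\end{lem}

\noindent\textsc{Proof. } Suppose that $P_i(m,\theta)=-w<0$. Choose $F\in\cF$ with mean $\mu<w/n$. Extend $\cE|\bigvee m$ by a top level $\ell^*$ at which the value is a new independent coordinate with distribution $F$. At $(\ell^*,m_{-i})$, every type of bidder $i$ has a payoff of at least $w$ by (DC), and the other bidders have nonnegative payoffs by (PC). Revenue is thus at most $n\mu-w<0$, contrary to $g_1\ge0$. \hfill$\Box$

\begin{lem}\label{rent}
Let $m$ have dispersion $k\ge1$ and pooled distribution $HF$, where $F\in\cF$ has mean $\mu$. Let $K$ be a set of $k$ bidders for whom (DC) holds at $m$, and let $\varepsilon>0$. Suppose that each $i\in K$ has a deviation that wins with probability at least $e_i-\varepsilon$, where $e_i\in[0,1]$, and costs at most $\varepsilon H$. Let $e$ and $o$ be the averages over $K$ of $e_i$ and of $(c_i(m)-e_i)^+$. Let $c$ be the average cap outside $K$, or $0$ if $K=I$. For $\eta>0$, set
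$$\delta:=(o+\varepsilon)\mu+\varepsilon,\qquad b:=1-ke+kF(\eta)+k\delta/\eta .$$
Then $b\ge0$ and $g_k(F)\le k\delta+\Pi_F(n-k,c,b)$.
\end{lem}

\noindent\textsc{Proof. } Write the value of $i\in K$ as $Hw$ with $w\sim F$. Let $o_i:=(c_i(m)-e_i)^+$ and $Z_i:=e_i+o_i-Q_i(m,\theta_i)$, which lies in $[0,1]$. By (DC), $wQ_i-P_i/H\ge w(e_i-\varepsilon)-\varepsilon$. Rearranging and taking expectations,
$$\E[wZ_i]+\E P_i/H\le(o_i+\varepsilon)\mu+\varepsilon=:\delta_i .$$
Both terms on the left are nonnegative, the second by Lemma~\ref{nosubsidy}. Hence $\E P_i\le H\delta_i$ and $\E Z_i\le F(\eta)+\delta_i/\eta$. The latter gives $\E Q_i\ge e_i-F(\eta)-\delta_i/\eta$. Summing over $K$, the other bidders win with total probability at most $b$, so $b\ge0$. By Lemma~\ref{capped} (i), they pay at most $H\Pi_F(n-k,c,b)$. The members of $K$ pay at most $Hk\delta$, and total revenue is at least $g_k(HF)=Hg_k(F)$. \hfill$\Box$

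\section*{References}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Alaei, S. (2014). Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing} 43, 930--972.

Bergemann, D., B. Brooks, and S. Morris (2020). Countering the winner's curse: Optimal auction design in a common value model. \emph{Theoretical Economics} 15, 1399--1434.

Border, K. C. (1991). Implementation of reduced form auctions: A geometric approach. \emph{Econometrica} 59, 1175--1187.

Bulow, J. and P. Klemperer (2002). Prices and the winner's curse. \emph{RAND Journal of Economics} 33, 1--21.

Bulow, J. and J. Roberts (1989). The simple economics of optimal auctions. \emph{Journal of Political Economy} 97, 1060--1090.

Caillaud, B. and J. Robert (2005). Implementation of the revenue-maximizing auction by an ignorant seller. \emph{Review of Economic Design} 9, 127--143.

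Che, Y.-K., E. Iossa, and P. Rey (2021). Prizes versus contracts as incentives for innovation. \emph{Review of Economic Studies} 88, 2149--2178.

Eden, A., M. Feldman, S. Mauras, and D. Mohan (2024). Private interdependent valuations: New bounds for single-item auctions and matroids. arXiv:2402.12017.

Eden, A., K. Goldner, and S. Zheng (2022). Private interdependent valuations. \emph{Proceedings of SODA 2022}. arXiv:2111.01851.

Francetich, A. and B. C. Schipper (2025). Rationalizable screening and disclosure under unawareness. arXiv:2510.20918.

Gan, T. and Y. Li (2026). Screening for choice sets. arXiv:2601.15580.

Green, J. R. and J.-J. Laffont (1986). Partially verifiable information and mechanism design. \emph{Review of Economic Studies} 53, 447--456.

Guo, Y. and E. Shmaya (2023). Regret-minimizing project choice. \emph{Econometrica} 91, 1567--1593.

Heifetz, A., M. Meier, and B. C. Schipper (2013). Dynamic unawareness and rationalizable behavior. \emph{Games and Economic Behavior} 81, 50--68.

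Herweg, F. and K. M. Schmidt (2020). Procurement with unforeseen contingencies. \emph{Management Science} 66, 2194--2212.

Karni, E. and M.-L. Vier{\o} (2013). ``Reverse Bayesianism'': A choice-based theory of growing awareness. \emph{American Economic Review} 103, 2790--2810.

Laffont, J.-J. and J. Robert (1996). Optimal auction with financially constrained buyers. \emph{Economics Letters} 52, 181--186.

Li, Y. X. and B. C. Schipper (2024). Raising bidders' awareness in second-price auctions. arXiv:2412.12676.

Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.

Piermont, E. (2024). Iterated revelation: How to incentivize experts to reveal novel actions. arXiv:2304.05142.

Pram, K. and B. C. Schipper (2025). Efficient mechanisms under unawareness. arXiv:2504.04382.

Segal, I. (2003). Optimal pricing mechanisms with unknown demand. \emph{American Economic Review} 93, 509--529.

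Sher, I. and R. Vohra (2015). Price discrimination through communication. \emph{Theoretical Economics} 10, 597--648.

\endgroup

\end{document}
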